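\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\x}{\bm{x}}
\newcommand{\Pg}{\Phi_{\mathrm g}}

\title[Uniform Concentration of Extension Counts]{Uniform Concentration of Extension Counts: The Threshold for Every Rooted Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Degrees, codegrees, and the numbers of triangles at the vertices of a graph are examples of extension counts. Spencer gave conditions under which all the extension counts of a given type in the random graph $G(n,p)$ are close to their mean. \v{S}ileikis and Warnke found matching necessary and sufficient conditions for several classes of rooted graphs, and left the general case as an open problem. In this paper we solve this problem, up to constant factors, for every rooted graph, every $p$ bounded away from 1, and every relative error $\e=\e(n)\in(0,1]$. The answer has three terms: a fluctuation shared by all the roots, a Gaussian deviation at the worst root, and the value of an explicit optimization problem in boundedly many variables. The last term measures how many extensions can pass through sets with high local counts. As a consequence, we obtain the threshold for the uniform law of large numbers for every rooted graph. This threshold can involve fractional powers of $\log n$, $\log\log n$, and $\log\log\log n$.
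\end{abstract}

\maketitle

\section{Introduction}

Many arguments about a random graph begin by showing that it looks the same from every vertex: all degrees are nearly equal, all vertices lie in nearly the same number of triangles, all pairs are joined by nearly the same number of short paths. Such quantities are called extension counts. Their uniform concentration underlies the zero-one laws of Shelah and Spencer \cite{ShSp}, the analysis of random graph processes \cite{BK}, and recent concentration results in logic \cite{BZ}. It has also been a test case for polynomial concentration and upper tail inequalities \cite{JR11,KV}.

The systematic study of the question was started by Spencer \cite{Spencer}. For strictly balanced extensions, he showed that all counts are within a fixed relative error of their mean once the mean exceeds a large multiple of $\log n$, and he asked whether his conditions are necessary. \v{S}ileikis and Warnke \cite{SW} answered this question. They also treated rooted graphs which have a unique densest subgraph, or in which no densest subgraph is attached to the roots, for relative errors down to a small negative power of $n$. For general rooted graphs their necessary and sufficient conditions differ by a factor $n^{\Omega(1)}$. They gave examples with more complicated behavior, and posed the problem of finding the correct conditions for every rooted graph. Later work has described the largest count for rooted trees \cite{AGSW} and for certain symmetric extensions \cite{VZ}.

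In this paper we solve the problem of \v{S}ileikis and Warnke. Our starting point is an idea from network sampling. Bhattacharya, Das, and Mukherjee \cite{BDM} proved that a motif count in a vertex-sampled graph is concentrated exactly when the copies passing through sets with high local counts are negligible. Their proof discards those copies and shows that the rest are concentrated. An extension count is a statistic of the same kind, because the neighbors of a root form a random sample of the remaining vertices. We split the extensions in the same way, and then determine how large the discarded part is at the worst root. The model is described in Section \ref{sec:model} and the results are summarized in Section \ref{sec:summary}.

\subsection{The Extension Count Model}\label{sec:model}

A {\it rooted graph} is a fixed graph $H$ with an ordered set $R\subset V(H)$ of $r\ge1$ roots. Write $W=V(H)\setminus R$ and $w=|W|$. Edges inside $R$ play no role, so we assume that there are none, and that $H$ has at least one edge. Let $G\sim G(n,p)$, and let $[n]_r$ be the set of $r$-tuples of distinct vertices of $G$. An {\it extension} of $\x\in[n]_r$ is an injection $\phi:V(H)\to[n]$ which maps $R$ to $\x$ and edges of $H$ to edges of $G$. Denote by $X_{\x}$ the number of extensions of $\x$, and set
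$$\mu:=\Ex[X_{\x}],\qquad \Delta_n:=\max_{\x\in[n]_r}\left|\frac{X_{\x}}{\mu}-1\right|.$$
Counting unlabeled copies instead does not change $\Delta_n$. The problem is to decide for which $p=p(n)$ and $\e=\e(n)\in(0,1]$ the probability $\Pr(\Delta_n<\e)$ tends to 1, and for which it tends to 0.

A {\it subgraph} $F$ of $H$ is always understood to contain $R$. It has $v_F$ non-root vertices and $e_F$ edges, and it is {\it grounded} if one of its edges contains a root. Put $\mu_F:=n^{v_F}p^{e_F}$ and
\begin{equation}\label{eq:Phi}
\Phi:=\min_{F:\,e_F\ge1}\mu_F,\qquad \Pg:=\min_{F\text{ grounded}}\mu_F,\qquad m:=\max_{F:\,v_F\ge1}\frac{e_F}{v_F},\qquad \omega:=np^m,
\end{equation}
where $\Pg=\infty$ if $H$ is not grounded. Since $\mu_F\ge\omega^{v_F}$, with equality for the densest subgraphs, $\Phi\to\infty$ if and only if $\omega\to\infty$.

\subsection{Summary of Results}\label{sec:summary}

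\begin{itemize}
\item We associate with $H$ a partially ordered set of blocks, and with this an optimization problem whose value we call the {\it gain} $\Gamma$ (Definition \ref{def:gain}).

\item We show that $\Pr(\Delta_n<\e)\to1$ if $\e^2\Phi\to\infty$ and $\e$ is at least a large multiple of $\sqrt{\log n/\Pg}+\Gamma$. Both conditions are necessary, up to the value of the multiple (Theorem \ref{thm:main}).

\item We deduce a necessary and sufficient condition for $\Delta_n$ to converge to zero in probability, and the threshold for fixed $\e$, which is the setting of \cite{Spencer} (Corollary \ref{cor:threshold}).

\item We compute the threshold in two examples. In the second it is
$$np^2\asymp\frac{(\log n)^{1/3}}{(\log\log n)^{2/9}(\log\log\log n)^{1/9}}.$$
\end{itemize}

\subsection{Asymptotic Notations}
We write $L:=\log n$ and $\ell(u):=\max\{1,\log u\}$. The relation $a_n\lesssim b_n$ means $a_n\le Cb_n$ for large $n$, where $C$ depends only on $H$ and on the constant $\kappa$ below, and $a_n\asymp b_n$ means $a_n\lesssim b_n\lesssim a_n$. We write $a_n\ll b_n$ if $a_n/b_n\to0$, and $Y_n=O_P(a_n)$ if $Y_n/a_n$ is tight. An event holds {\it with high probability} (whp) if its probability tends to 1. Statements of this kind may be checked along subsequences, which we do without comment when we distinguish ranges of $p$.

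\section{Statements of the Main Results}\label{sec:main}

Throughout, $\kappa\in(0,1)$ is fixed and $0<p\le1-\kappa$. The gain is defined in Section \ref{sec:gain}, the main theorem is stated in Section \ref{sec:concentration}, and thresholds are computed in Section \ref{sec:thresholds}.

\subsection{Blocks and the Gain}\label{sec:gain}

As in \cite{SW}, a subgraph $F$ is called {\it primal} if $e_F=mv_F$. For $A\subseteq W$, let $e(A)$ be the number of edges of $H[R\cup A]$, and let $\mu_A:=n^{|A|}p^{e(A)}$. Call $A$ primal if $e(A)=m|A|$. The primal subgraphs are exactly the graphs $H[R\cup A]$ with $A$ primal. The function $m|A|-e(A)$ is non-negative and submodular, so primal sets are closed under unions and intersections.

Let $W^*$ be the largest primal set. For $u\in W^*$, let $D(u)$ be the smallest primal set containing $u$. Partition $W^*$ into {\it blocks} $B_1,\ldots,B_s$ according to the value of $D(u)$, and let $D_i$ be the value on $B_i$. Write $j\preceq i$ if $D_j\subseteq D_i$, so that $D_i=\bigcup_{j\preceq i}B_j$. We number the blocks so that $j\preceq i$ implies $j\le i$. Block $i$ is {\it grounded} if $H[R\cup D_i]$ is grounded. Finally, set $\lambda_i:=\omega^{|B_i|}$.

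\begin{definition}\label{def:gain}
Let $\omega\ge1$. A {\it plan} consists of a non-empty set $I$ of grounded blocks and real numbers $z_1,\ldots,z_s\ge1$, such that
\begin{equation}\label{eq:plan}
z_i\le\lambda_i\ \text{ for }i\notin I,\qquad\qquad \ell\Big(\frac{z_i}{\lambda_i}\Big)\prod_{j\preceq i}z_j\le L\ \text{ for }i\in I.
\end{equation}
The value of the plan is $\prod_{i=1}^s(z_i/\lambda_i)$. The {\it gain} $\Gamma=\Gamma(\omega,L)$ is the largest value of a plan, and $\Gamma:=0$ if no block is grounded.
\end{definition}

To interpret this, build an extension one block at a time. Once the blocks below $i$ are placed, there are typically about $\lambda_i$ ways to place $B_i$. A plan asks for $z_i$ ways. This is free if $z_i\le\lambda_i$. Otherwise each of the $\prod_{j\preceq i}z_j$ requested copies of $B_i$ costs about $\ell(z_i/\lambda_i)$ in log-probability. Since there are polynomially many roots, the worst one can afford a cost of order $L$.

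\subsection{Uniform Concentration}\label{sec:concentration}

For $\omega\ge1$ define
\begin{equation}\label{eq:estar}
\e_n^*:=\sqrt{\frac{\log n}{\Pg}}+\Gamma(\omega,\log n).
\end{equation}

\begin{theorem}\label{thm:main}
For every rooted graph $H$ there are constants $c,C>0$, depending only on $H$ and $\kappa$, such that the following hold for all $p=p(n)\in(0,1-\kappa]$ and $\e=\e(n)\in(0,1]$.
\begin{itemize}
\item[(a)] If $\e^2\Phi\to\infty$ and $\e\ge C\e_n^*$, then $\Pr(\Delta_n<\e)\to1$.
\item[(b)] Suppose $\Phi\to\infty$. If $\e^2\Phi\to0$ or $\e\le c\e_n^*$, then $\Pr(\Delta_n<\e)\to0$.
\item[(c)] If $\Pr(\Delta_n<\e)\to1$, then $\e^2\Phi\to\infty$, and $\e>c\e_n^*$ for all large $n$.
\end{itemize}
\end{theorem}

For general $H$ it was known that the limit is 0 when $\e^2\Phi\to0$ and 1 when $\e^2\Phi=n^{\Omega(1)}$ \cite{SW}. Thus the case $\e^2\Phi\to0$ of (b) is not new, although we include a short proof.

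Part (a) is proved in Section \ref{sec:upper}. A moment estimate reduces it to the case where $H$ is primal and $\omega$ is polylogarithmic. There we truncate by local counts. The truncated count has Gaussian deviations, and an entropy argument turns the discarded extensions into a plan. Parts (b) and (c) are proved in Appendix \ref{sec:lower}. The Gaussian term comes from a change of measure. To obtain the gain, we carry out an optimal plan at many roots of a denser random graph, and show that one of these structures survives when that graph is thinned to $G$.

\begin{remark}\label{rem:large}
The gain matters only near the appearance threshold. If $\omega\ge L$, then every plan has $z_j\le\lambda_j$ for all $j$. Its value is therefore at most $\min\{1,L/\mu_{D_i}\}$ for each $i\in I$, and hence $\Gamma\le\sqrt{L/\Pg}$. In this range the conditions are simply that $\e^2\Phi\to\infty$ and that $\e^2\Pg$ exceeds a multiple of $\log n$.
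\end{remark}

\begin{remark}
Decompositions into densest subgraphs go back to Bollob\'as and Wierman \cite{BW}. A plan which enlarges several blocks over a single copy of a primal subgraph is the locally disjoint mechanism of \v{S}ileikis and Warnke \cite{SW19}. Definition \ref{def:gain} iterates that mechanism along the partial order, and Theorem \ref{thm:main} shows that no further mechanism is needed for extension counts.
\end{remark}

\subsection{Thresholds for the Uniform Law of Large Numbers}\label{sec:thresholds}

If some block is grounded, the equation $\Gamma(\omega,\log n)=1$ has a unique solution $\omega=\omega_n^*$ (see Appendix \ref{sec:thresholds_pf}). If no block is grounded, put $\omega_n^*:=1$.

\begin{corollary}\label{cor:threshold}
For every rooted graph $H$ the following hold.
\begin{itemize}
\item[(a)] $\Delta_n\to0$ in probability if and only if $np^m\gg\omega_n^*$.
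\item[(b)] Suppose some block is grounded, $np^m\to\infty$, and $\e\in(0,1]$ is fixed. There are constants $c_\e,C_\e>0$ such that $\Pr(\Delta_n<\e)$ tends to $1$ if $np^m\ge C_\e\omega_n^*$, and to $0$ if $np^m\le c_\e\omega_n^*$.
\item[(c)] If some block is grounded, there is a rational number $\theta=\theta(H)>0$ such that $\log n/\log\log n\le(\omega_n^*)^\theta\le\log n$ for large $n$.
\end{itemize}
\end{corollary}

For a strictly balanced grounded graph there is one block, and $\omega_n^*=L^{1/w}$. This is Spencer's threshold $\mu\asymp\log n$. The next two examples, which are verified in Appendix \ref{sec:thresholds_pf}, behave differently. Each has one root and $\omega=np^2$.

\begin{example}\label{ex:one}
(The Gaussian condition is not sufficient) Take a $K_4$ containing the root, and add $k\ge2$ vertices, each joined to two non-root vertices of the $K_4$. For $L^{1/3}\le\omega\le L$,
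$$\e_n^*\asymp\sqrt{\frac{\log n}{\omega^3}}+\frac1{\omega^{k+3}}\Big(\frac{\log n}{\log\log n}\Big)^k,\qquad\text{and}\qquad\omega_n^*\asymp\Big(\frac{\log n}{\log\log n}\Big)^{\frac k{k+3}}.$$
Here $\Phi=\Pg=\omega^3$, so uniform concentration can fail even when $\Phi\gg\log n$.
\end{example}

\begin{example}\label{ex:two}
(A triple logarithm) Join the root to all the vertices of a 4-cycle. Add two vertices, each joined to two vertices of the cycle, and a triangle whose three vertices are joined to one vertex of the cycle. Then
$$\omega_n^*\asymp(\log n)^{1/3}(\log\log n)^{-2/9}(\log\log\log n)^{-1/9}.$$
\end{example}

\subsection{Organization}
Section \ref{sec:upper} contains the proof of Theorem \ref{thm:main}(a), and Section \ref{sec:discussion} lists some open questions. Appendix \ref{sec:tools} supplies the moment and concentration estimates. The lower bounds on $\Delta_n$ are in Appendix \ref{sec:lower}, and the results of Section \ref{sec:thresholds} are proved in Appendix \ref{sec:thresholds_pf}.

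\section{Proof of Theorem \ref{thm:main}(a)}\label{sec:upper}

Since $\e\le1$, part (a) follows from the next proposition.

\begin{proposition}\label{ppn:upper}
Suppose $\Phi\to\infty$ and $\e_n^*\le1$. Then whp $\Delta_n\le C\e_n^*+Z_n$, where $C$ depends only on $H$ and $Z_n=O_P(\Phi^{-1/2})$.
\end{proposition}

We will often use the identity $\mu_{F\cup F'}\mu_{F\cap F'}=\mu_F\mu_{F'}$. Also, $\mu_F=n^{v_F-e_F/m}\omega^{e_F/m}$. Hence there is $\gamma=\gamma(H)\in(0,\frac12]$ such that, for $\omega\ge1$,
\begin{equation}\label{eq:gap}
\mu_F=\omega^{v_F}\ \text{ if $F$ is primal},\qquad\mu_F\ge n^{2\gamma}\ \text{ otherwise}.
\end{equation}

\subsection{Reduction to Primal Graphs}\label{sec:reduction}

Let $\xi_e$ be the indicator that the pair $e$ is an edge of $G$. Let $\mathcal F$ be the set of subgraphs of $H$ with at least one edge and no isolated non-root vertex. For $F\in\mathcal F$ put
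$$S_{F,\x}:=\sum_\phi\prod_{f\in E(F)}(\xi_{\phi(f)}-p),$$
where $\phi$ runs over the injections $V(F)\to[n]$ mapping $R$ to $\x$. Writing $\xi_e=p+(\xi_e-p)$ and expanding gives
\begin{equation}\label{eq:expansion}
\frac{X_{\x}}\mu-1=\sum_{F\in\mathcal F}\frac{S_{F,\x}}{(n-r)_{v_F}\,p^{e_F}},
\end{equation}
where $(\cdot)_v$ is the falling factorial. The denominators are $(1+o(1))\mu_F$. The following lemma is proved in Appendix \ref{sec:tools}.

\begin{lemma}\label{lm:moments}
Suppose $\omega\to\infty$ and $F\in\mathcal F$.
\begin{itemize}
\item[(a)] Whp $\max_{\x}|S_{F,\x}|\lesssim L^w\sqrt{\mu_F}$.
\item[(b)] If $\omega\ge L^{7w}$ and $F-R$ is connected, then whp $\max_{\x}|S_{F,\x}|\lesssim\sqrt{L\mu_F}$.
\item[(c)] If $F$ is not grounded, then $\max_{\x}|S_{F,\x}|=O_P(\sqrt{\mu_F})$.
\end{itemize}
\end{lemma}

Let $G-\x$ be $G$ with the vertices of $\x$ deleted, and put $\overline X_{\x}:=\Ex[X_{\x}\mid G-\x]$. The terms of \eqref{eq:expansion} with $F$ not grounded add up to $\overline X_{\x}/\mu-1$. So Lemma \ref{lm:moments}(c) gives
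\begin{equation}\label{eq:Xbar}
\max_{\x}|\overline X_{\x}/\mu-1|=O_P(\Phi^{-1/2}).
\end{equation}

Suppose first that $\omega\ge L^{7w}$, and let $F$ be grounded. If $F-R$ is connected, its term in \eqref{eq:expansion} is $O(\sqrt{L/\Pg})$ by (b). Otherwise $\mu_F\ge\omega\Pg$, and the same bound follows from (a). This proves Proposition \ref{ppn:upper} in this range.

Now suppose $\omega\le L^{7w}$, so that $\Phi\le L^{O(1)}$. By \eqref{eq:gap} and (a), whp the non-primal terms contribute at most $n^{-\gamma/2}=o(\Phi^{-1/2})$ in absolute value, for all $\x$. If no block is grounded, then no grounded subgraph is primal, and we are done. Otherwise replace $H$ by $H[R\cup W^*]$. This removes only non-primal terms from \eqref{eq:expansion}, so whp it changes $\Delta_n$ by at most $n^{-\gamma/2}$. For large $n$ it does not change $\Phi$, $\Pg$, or $\Gamma$. We keep the old values of $w$ and $\gamma$, which from now on serve only as bounds. Since $\e_n^*\le1$ implies $\omega^w\ge\Pg\ge L$, we may assume that
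\begin{equation}\label{eq:range}
W=W^*,\qquad\text{some block is grounded},\qquad L^{1/(2w)}\le\omega\le L^{7w}.
\end{equation}
This assumption is in force for the rest of the section.

\subsection{Extensions with High Local Counts}

The set $D_i^-:=D_i\setminus B_i=\bigcup_{j\prec i}D_j$ is primal. Let $E_i$ be the set of edges of $H[R\cup D_i]$ which meet $B_i$, so that $|E_i|=m|B_i|$. We need two facts.
\begin{itemize}
\item[(P1)] The sets $E_1,\ldots,E_s$ partition $E(H)$.
\item[(P2)] A proper subset of $D_i$ which meets $B_i$ is not primal.
\end{itemize}
The second is the definition of $D_i$. For the first, primality gives $e(D_i\cup D_j)+e(D_i\cap D_j)=e(D_i)+e(D_j)$. Hence no edge joins $D_i\setminus D_j$ to $D_j\setminus D_i$, and adjacent vertices of $W$ lie in comparable blocks.

Fix $\x$ and a block $i$. A {\it parent} is an extension $a$ of $\x$ to $H[R\cup D_i^-]$. A {\it child} of $a$ is an extension $\psi$ of $\x$ to $H[R\cup D_i]$ which agrees with $a$, and $\psi(B_i)$ is its {\it body}. The {\it local count} $t_i(a)$ is the number of children of $a$.

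If block $i$ is not grounded, we prove the next two lemmas for the graph $H[D_i]$ without roots, that is, with $\x$ empty. This only adds parents and children, so the conclusions follow for all $\x$ at once.

\begin{lemma}\label{lm:overlap}
There is a constant $M$ such that whp, for all $\x$ and $i$, every vertex of $G$ lies in the bodies of at most $M$ children, counted over all parents.
\end{lemma}

\begin{proof}
Fix an integer $h>(r+w)/\gamma$. Suppose that many children map the same $u\in B_i$ to the same vertex. Apply the sunflower lemma to the sets $\{(y,\psi(y)):y\in D_i\}$. This gives many children which agree on a set $A$, with $u\in A\subsetneq D_i$, and take distinct values at each $y\in D_i\setminus A$. For each of them, $\psi(D_i\setminus A)$ meets the corresponding set of at most $w^2$ others. So, if the initial number was a large enough constant, $h$ of these sets are pairwise disjoint. By (P2) and \eqref{eq:gap}, the expected number of such configurations, over all $\x$, is at most $n^{r+w}(\mu_{D_i}/\mu_A)^h\le n^{r+w-\gamma h}=o(1)$.
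\end{proof}

\begin{lemma}\label{lm:budget}
There is a constant $K\ge3$ with the following property. Call a parent \emph{heavy} if $t_i(a)>K\lambda_i$. Then whp only grounded blocks have heavy parents, and for all $\x$ and $i$,
\begin{equation}\label{eq:budget}
\sum_{a\text{ heavy}}t_i(a)\log\frac{t_i(a)}{\lambda_i}\le KL.
\end{equation}
\end{lemma}

\begin{proof}
Fix $\x$ and $i$, write $\lambda=\lambda_i$, and work on the event of Lemma \ref{lm:overlap}. Suppose $a_1,\ldots,a_h$ are distinct heavy parents, where $1\le h\le\lceil L\rceil$, with local counts $t_1,\ldots,t_h$. Give each child of $a_j$ the weight $\tau_j:=\log(t_j/\lambda)\ge1$. The total weight is $S:=\sum_jt_j\tau_j\ge h\lambda$.

Discard the children whose body meets the image of some $a_j$. There are at most $whM$ of them, and their weight is at most $S/2$. This is clear if $\max_jt_j\ge2whM$. Otherwise $\max_j\tau_j=O(\log L)=o(\lambda)$, and it follows from $S\ge h\lambda$. Each remaining body meets fewer than $wM$ others. By greedy coloring, there is a family of remaining children with pairwise disjoint bodies and weight at least $S/C_1$, where $C_1:=2wM$. The images of $E_i$ under these children are disjoint from each other and from the edges of the parents.

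We bound the expected number of such configurations, for given $h$ and $t_1,\ldots,t_h$. Add the parents one at a time. A parent which meets the earlier ones in a given subgraph $F$ contributes a factor of at most $(wh)^w\mu_{D_i^-}/\mu_F\le L^{O(1)}$. So the parents contribute $L^{O(h)}=e^{o(S)}$. If $a_j$ has $n_j$ children in the family, the children contribute at most $\prod_j\lambda^{n_j}/n_j!$. Moreover,
$$\sum_{(n_j):\,\sum_jn_j\tau_j\ge S/C_1}\ \prod_j\frac{\lambda^{n_j}}{n_j!}\le\exp\Big(-\frac S{2C_1}+\sum_j\lambda e^{\tau_j/2}\Big)\le\exp\Big(-\frac S{2C_1}+\frac S{\sqrt K}\Big).$$
For $K\ge16C_1^2$ and large $n$, the expected number is therefore at most $e^{-S/(8C_1)}$. Since $S\ge\sum_jt_j$, the sum of this bound over all $h$ and $(t_j)$ with $S\ge S_0$ is at most
$$e^{-S_0/(16C_1)}\sum_{h\ge1}\Big(\sum_{t>\lambda}e^{-t/(16C_1)}\Big)^h=o\big(e^{-S_0/(16C_1)}\big).$$

If $i$ is not grounded, take $S_0=0$. No union bound over $\x$ is needed in this case. If $i$ is grounded and \eqref{eq:budget} fails, then some set of at most $\lceil L\rceil$ heavy parents has $S\ge KL$, because each term is at least $K$. Take $S_0=KL$ with $K\ge16C_1r$, and sum over $\x$.
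\end{proof}

An extension $\phi$ of $\x$ to $H$ has one parent for each block, namely its restriction to $R\cup D_i^-$. Following the truncation of \cite{BDM}, call $\phi$ {\it heavy} if one of these parents is heavy, and {\it light} otherwise. Write $X_{\x}=X_{\x}^{\mathrm{light}}+X_{\x}^{\mathrm{heavy}}$ accordingly. The next proof is a pointwise form of the entropy method for counting copies \cite{FK}. The chain rule is used in a similar way for acyclic degree constraints in \cite{Ngo}.

\begin{lemma}\label{lm:heavy}
On the event of Lemma \ref{lm:budget}, $X_{\x}^{\mathrm{heavy}}\lesssim\Gamma\mu$ for all $\x$.
\end{lemma}

\begin{proof}
Suppose $X_{\x}^{\mathrm{heavy}}>0$, and let $\phi$ be a uniformly random heavy extension of $\x$. Let $\phi_i$ be its restriction to $B_i$, and $t_i$ the local count of its $i$-th parent. Let $\pi_i$ be the conditional law of $\phi_i$ given $\phi_1,\ldots,\phi_{i-1}$, and put $y_i:=1/\pi_i(\phi_i\mid\phi_1,\ldots,\phi_{i-1})$. Then $y_i\ge1$ and $\prod_iy_i=X_{\x}^{\mathrm{heavy}}$. Given the earlier blocks, $\phi_i$ has at most $t_i$ possible values. Hence $\Ex[y_i/t_i]\le1$.

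Next, let $h\ge0$ be a function on the extensions $\psi$ of $\x$ to $H[R\cup D_i]$. Then
$$\Ex\Big[h(\phi|_{R\cup D_i})\prod_{j\preceq i}y_j\Big]=\sum_{\phi\text{ heavy}}h(\phi|_{R\cup D_i})\prod_{j\not\preceq i}\pi_j(\phi_j\mid\phi_1,\ldots,\phi_{j-1})\le\sum_\psi h(\psi).$$
For the inequality, fix the restriction $\psi$ and sum out the other blocks from last to first. Choose $h(\psi)=\log(t_i(a)/\lambda_i)$ if the parent $a$ of $\psi$ is heavy, and $h(\psi)=0$ otherwise. By \eqref{eq:budget}, the right side is at most $KL$.

Apply Markov's inequality to these $2s$ bounds. It gives a heavy extension $\phi$, whose set of blocks with a heavy parent we call $I$, such that
$$y_i\le3s\,t_i\ \text{ for all }i,\qquad\log\Big(\frac{t_i}{\lambda_i}\Big)\prod_{j\preceq i}y_j\le3sKL\ \text{ for }i\in I.$$
The set $I$ is non-empty and consists of grounded blocks. Put $z_i:=\max\{1,y_i/(3sK)\}$. For $i\notin I$ we have $z_i\le\lambda_i$. For $i\in I$ we have $\ell(z_i/\lambda_i)\le\log(t_i/\lambda_i)$. If $z_j>1$ for some $j\preceq i$, then $\prod_{j\preceq i}z_j\le(3sK)^{-1}\prod_{j\preceq i}y_j$, and the constraint in \eqref{eq:plan} holds. Otherwise its left side equals 1. Thus $(I,z)$ is a plan, and
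$$X_{\x}^{\mathrm{heavy}}\le(3sK)^s\prod_iz_i\le(3sK)^s\,\Gamma\prod_i\lambda_i\lesssim\Gamma\mu.\qedhere$$
\end{proof}

\subsection{Concentration of the Truncated Count}

We use two general inequalities, which are proved in Appendix \ref{sec:tools}. The first is a form of the deletion inequality of Janson and Ruci\'nski \cite{JR04} (see also \cite{Warnke}). The second follows from Talagrand's inequality \cite{Talagrand}.

\begin{lemma}\label{lm:general}
Sample the elements of a finite set independently, and let $\mathcal A$ be a finite family of non-empty subsets, possibly with repetitions. A member of $\mathcal A$ is \emph{present} if all its elements are sampled. Let $\nu$ be the expected number of present members, and let $N_e$ be the number of present members containing $e$.
\begin{itemize}
\item[(a)] Let $t,d>0$. With probability at least $1-\exp(-t^2/(2d(2\nu+t)))$, every family of present members in which each member meets at most $d$ members has size less than $\nu+t$.
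\item[(b)] Let $k\ge1$, and let $\sigma>0$ satisfy $\Ex[\sum_eN_e^2]\le\sigma^2$. With probability at least $1-2e^{-k}$, every set $Q$ of at most $k$ elements is disjoint from at least $\nu-8\sigma\sqrt k$ present members.
\end{itemize}
\end{lemma}

We apply the lemma conditionally on $G-\x$. The elements are the {\it root pairs}, which join a vertex of $\x$ to a vertex outside $\x$. Each embedding of $H-R$ in $G-\x$ gives one member of $\mathcal A$, namely the set of root pairs needed to complete it. Then $\nu=\overline X_{\x}$.

\begin{lemma}\label{lm:robust}
There is a constant $C_2$ such that whp, for every $\x$ and every set $Q$ of at most $L$ root pairs, at least $\overline X_{\x}-C_2\mu\sqrt{L/\Pg}$ extensions of $\x$ use no pair of $Q$.
\end{lemma}

\begin{proof}
By Lemma \ref{lm:general}(b) with $k=(r+1)L$ and a union bound, it suffices to show that whp $\Ex[\sum_eN_e^2\mid G-\x]\lesssim\mu^2/\Pg$ for all $\x$.

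Two extensions which share a root pair form an extension to one of boundedly many rooted graphs $J=H\cup H'$. Here $H'$ is a copy of $H$, and $F=H\cap H'$ is grounded. Let $\rho$ be the number of edges of $J$ at the roots. Let $Y_J$ be $p^\rho$ times the number of embeddings of $J-R$ in $G$. Given $G-\x$, the expected number of extensions of $\x$ to $J$ is at most $Y_J$, which does not depend on $\x$. Also, $\Ex[Y_J]\le\mu_H^2/\mu_F\lesssim\mu^2/\Pg$.

If $F$ is not primal, then $\mu_F\gg\Pg$, and Markov's inequality suffices. Suppose $F$ is primal, and write $\delta(A):=mv_A-e_A$ for a rooted graph $A$. For a subgraph $J'$ of $J$, put $A=J'\cap H$ and $A'=J'\cap H'$. Then
$$\delta(J')=\delta(A)+\delta(A')-\delta(A'\cap F)=\delta(A)+\delta(A'\cup F)-\delta(F)\ge0.$$
So every subgraph of $J-R$ with $v\ge1$ vertices and $e$ edges has $n^vp^e\ge\omega\to\infty$. The usual second moment bound for subgraph counts \cite[Lemma 3.5]{JLR} now gives $Y_J\le2\Ex[Y_J]$ whp.
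\end{proof}

\begin{proof}[Proof of Proposition \ref{ppn:upper}]
We may assume \eqref{eq:range} and $\Pg\ge L$. Lemma \ref{lm:robust} with $Q=\emptyset$, together with \eqref{eq:Xbar}, bounds all the $X_{\x}$ from below.

For the upper bound, work on the event of Lemma \ref{lm:overlap}, and count the light extensions through a given root pair. Such an extension maps a neighbor $u$ of a root to a given vertex, and the block $i$ containing $u$ is grounded. There are at most $M$ choices for the restriction to $D_i$. After that there are at most $K\lambda_j$ choices for each remaining block $j$, taken in increasing order. The number is therefore $O(\mu/\mu_{D_i})=O(\mu/\Pg)$.

Thus each light extension shares a root pair with at most $d=O(\mu/\Pg)$ light extensions. By \eqref{eq:Xbar}, whp $\overline X_{\x}\le2\mu$ for all $\x$. Apply Lemma \ref{lm:general}(a) with $t=C_3\mu\sqrt{L/\Pg}\le C_3\mu$. When $\overline X_{\x}\le2\mu$ and $C_3$ is a large constant, the failure probability is at most $n^{-r-1}$. So whp $X_{\x}^{\mathrm{light}}\le\overline X_{\x}+t$ for all $\x$. Lemma \ref{lm:heavy} and \eqref{eq:Xbar} complete the proof.
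\end{proof}

\section{Discussions and Future Directions}\label{sec:discussion}

Theorem \ref{thm:main} shows that there are three obstructions to uniform concentration. A subgraph away from the roots may fluctuate, which moves all the counts together. The edges at one root may deviate in a Gaussian way. Finally, a few partial extensions at one root may have high local counts.

The theorem leaves a gap between the constants $c$ and $C$, and we do not determine whether the transition in this window is sharp. It would be interesting to know when $\Delta_n/\e_n^*$ concentrates around a deterministic value. We have also not considered errors $\e>1$, densities $p\to1$, or random hypergraphs.

\begin{thebibliography}{99}

\bibitem{AGSW} P. Ara\'ujo, S. Griffiths, M. \v{S}ileikis, and L. Warnke. Extreme local statistics in random graphs: maximum tree extension counts. arXiv:2310.11661.

\bibitem{BZ} M. Benedikt and M. Zhukovskii. A logical approach to concentration. arXiv:2602.17752.

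\bibitem{BDM} B. B. Bhattacharya, S. Das, and S. Mukherjee. Motif estimation via subgraph sampling: The fourth moment phenomenon. {\it Ann. Statist.}, 50, 2022. arXiv:2011.03026.

\bibitem{BK} T. Bohman and P. Keevash. The early evolution of the $H$-free process. {\it Invent. Math.}, 181, 2010.

\bibitem{BW} B. Bollob\'as and J. C. Wierman. Subgraph counts and containment probabilities of balanced and unbalanced subgraphs in a large random graph. {\it Ann. New York Acad. Sci.}, 576, 1989.

\bibitem{FK} E. Friedgut and J. Kahn. On the number of copies of one hypergraph in another. {\it Israel J. Math.}, 105, 1998.

\bibitem{JLR} S. Janson, T. {\L}uczak, and A. Ruci\'nski. {\it Random Graphs}. Wiley, 2000.

\bibitem{JR04} S. Janson and A. Ruci\'nski. The deletion method for upper tail estimates. {\it Combinatorica}, 24, 2004.

\bibitem{JR11} S. Janson and A. Ruci\'nski. Upper tails for counting objects in randomly induced subhypergraphs and rooted random graphs. {\it Ark. Mat.}, 49, 2011.

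\bibitem{KV} J. H. Kim and V. H. Vu. Concentration of multivariate polynomials and its applications. {\it Combinatorica}, 20, 2000.

\bibitem{Ngo} H. Q. Ngo. Worst-case optimal join algorithms: Techniques, results, and open problems. In {\it Proceedings of PODS}, 2018.

\bibitem{ShSp} S. Shelah and J. Spencer. Zero-one laws for sparse random graphs. {\it J. Amer. Math. Soc.}, 1, 1988.

\bibitem{SW19} M. \v{S}ileikis and L. Warnke. A counterexample to the DeMarco--Kahn upper tail conjecture. {\it Random Structures Algorithms}, 55, 2019. arXiv:1809.09595.

\bibitem{SW} M. \v{S}ileikis and L. Warnke. Counting extensions revisited. {\it Random Structures Algorithms}, 61, 2022.

\bibitem{Spencer} J. Spencer. Counting extensions. {\it J. Combin. Theory Ser. A}, 55, 1990.

\bibitem{Talagrand} M. Talagrand. Concentration of measure and isoperimetric inequalities in product spaces. {\it Publ. Math. IH\'ES}, 81, 1995.

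\bibitem{VZ} S. Vakhrushev and M. Zhukovskii. Maximum number of symmetric extensions in random graphs. {\it SIAM J. Discrete Math.}, 38, 2024.

\bibitem{Warnke} L. Warnke. Upper tails for arithmetic progressions in random subsets. {\it Israel J. Math.}, 221, 2017.

\end{thebibliography}

\appendix

\section{Proofs of Lemma \ref{lm:moments} and Lemma \ref{lm:general}}\label{sec:tools}

\subsection{Proof of Lemma \ref{lm:moments}}

Let $k$ be the least even integer exceeding $(r+1)L$. By Markov's inequality, $|S_{F,\x}|\le e\|S_{F,\x}\|_k$ for all $\x$, with probability at least $1-n^re^{-k}$. So for (a) and (b) it suffices to bound the $k$-th moment.

Expand $\Ex[S_{F,\x}^k]$ as a sum over $(\phi_1,\ldots,\phi_k)$. A term vanishes unless every edge of $J=\bigcup_i\phi_i(F)$ is covered at least twice, and then it has absolute value at most $p^{e_J}$. The {\it pattern} of a term is the partition of $[k]\times(V(F)\setminus R)$ according to the value of $\phi_i(u)$. The terms with a given pattern contribute at most $\mu_J=n^{v_J}p^{e_J}$.

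Let $P_i\subseteq F$ consist of the roots and of the vertices and edges whose images under $\phi_i$ occur in an earlier copy. Define $P_i'$ in the same way, using later copies. Since all edges are covered twice, $P_i\cup P_i'=F$. Adding the copies first in increasing order and then in decreasing order gives
\begin{equation}\label{eq:twoorders}
\mu_J^2=\prod_{i=1}^k\frac{\mu_F}{\mu_{P_i}}\cdot\frac{\mu_F}{\mu_{P_i'}}=\prod_{i=1}^k\frac{\mu_F}{\mu_{P_i\cap P_i'}}\le\mu_F^k\,\omega^{-t},\qquad t:=\sum_{i=1}^kv_{P_i\cap P_i'}.
\end{equation}
There are at most $(kw)^{kw}$ patterns, which proves (a).

For (b), note that a class of size $b$ in the pattern contributes $b-2$ to $t$. Call an index $i$ {\it exceptional} if it occurs in a class of size at least 3. There are at most $3t$ such indices. If $i$ is not exceptional, each non-root vertex of $\phi_i(F)$ lies in exactly one other copy. Adjacent non-root vertices lie in the same other copy, because their edge is covered twice. Since $F-R$ is connected, the non-exceptional indices form pairs with equal vertex sets. So the number of patterns with a given $t$ is at most $2^k(w!\,k)^{k/2}(kw)^{3tw}$. By \eqref{eq:twoorders},
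$$\Ex[S_{F,\x}^k]\le2^k(w!\,k\mu_F)^{k/2}\sum_{t\ge0}\big((kw)^{3w}\omega^{-1/2}\big)^t.$$
The series is $1+o(1)$ when $\omega\ge L^{7w}$, which proves (b).

For (c), given $T\subseteq[n]$, let $S_F^T$ be the sum of $\prod_{f\in E(F)}(\xi_{\phi(f)}-p)$ over the injections $\phi:V(F)\setminus R\to[n]$ whose image contains $T$. By inclusion-exclusion, $S_{F,\x}=\sum_T(-1)^{|T|}S_F^T$, where $T$ runs over the subsets of the entries of $\x$. Two summands of $S_F^T$ are orthogonal unless they have the same edge set. Therefore
$$\Ex\big[\max_{\x}S_{F,\x}^2\big]\le4^r\sum_{T\subseteq[n]}\Ex\big[(S_F^T)^2\big]\le4^r\,2^w\,w!\,\mu_F,$$
which proves (c). \qed

\subsection{Proof of Lemma \ref{lm:general}}

For (a), let $j=\lfloor t/(2d)\rfloor+1$. A family as in the statement, of size at least $\nu+t$, contains at least $(\nu+t/2)^j$ ordered $j$-tuples of pairwise disjoint members. The expected number of such tuples of present members is at most $\nu^j$. By Markov's inequality, such a family exists with probability at most $(1-\frac t{2\nu+t})^j$, which gives the bound.

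For (b), let $Y$ be the number of present members. Since $\operatorname{Var}[Y]\le\sigma^2$, the event $\mathcal G=\{Y\ge\nu-2\sigma,\ \sum_eN_e^2\le4\sigma^2\}$ has probability at least $\frac12$. Let $\mathcal B$ be the event that the conclusion fails. Take outcomes $\xi\in\mathcal G$ and $\xi'\in\mathcal B$, and let $Q$ be a set for which the conclusion fails at $\xi'$. By the Cauchy--Schwarz inequality, $\sum_{e\in Q}N_e(\xi)\le2\sigma\sqrt k$. So at least $\nu-4\sigma\sqrt k$ members present in $\xi$ avoid $Q$, and more than $4\sigma\sqrt k$ of these are absent in $\xi'$. Hence
$$\sum_{e:\,\xi_e\ne\xi_e'}N_e(\xi)>4\sigma\sqrt k\ge2\sqrt k\Big(\sum_eN_e(\xi)^2\Big)^{1/2}.$$
Thus the convex distance $d_T(\xi,\mathcal B):=\sup_{\|\alpha\|_2=1}\inf_{\xi'\in\mathcal B}\sum_{e:\,\xi_e\ne\xi'_e}|\alpha_e|$ is at least $2\sqrt k$ on $\mathcal G$. Talagrand's inequality \cite{Talagrand} states that $\Pr(\mathcal B)\,\Pr(d_T(\xi,\mathcal B)\ge u)\le e^{-u^2/4}$ for every product measure and every $u>0$. It follows that $\Pr(\mathcal B)\le2e^{-k}$. \qed

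\section{Proof of Theorem \ref{thm:main}(b) and (c)}\label{sec:lower}

We assume $\Phi\to\infty$, except where stated in the proof of (c). Put $\beta:=\gamma/2$ and $N:=\lfloor n^\beta\rfloor$. Fix disjoint tuples $\x^1,\ldots,\x^N\in[n]_r$, and let $G_0$ be $G$ with all their vertices deleted. Split the vertices of $G_0$ into parts $V_u$, $u\in W$, each of size at least $n/(2w)$. For a root $u$, let $V_u$ be the set of corresponding entries of the tuples $\x^j$. A map $\phi$ is {\it partite} if $\phi(u)\in V_u$ for all $u$, and a pair between $V_u$ and $V_{u'}$ has {\it type} $uu'$. We realize $G$ as $\{e:\zeta_e\le p\}$, with independent labels $\zeta_e$ uniform on $[0,1]$. Set $c_0:=\frac12(2w)^{-w}$.

Let $X_j^\circ\le X_{\x^j}$ count the extensions of $\x^j$ which map $W$ into $G_0$. Given $G_0$, these variables are independent and identically distributed. Their conditional mean $\nu_0$ satisfies $\nu_0\le\overline X_{\x^j}$ for all $j$. Suppose $H$ is grounded. Only extensions sharing a root pair are conditionally dependent, so $\Ex[(X_1^\circ-\nu_0)^2]\lesssim\mu^2/\Pg$. Also $\Ex[X_{\x^1}-X_1^\circ]\lesssim\mu N/n\le\mu/\sqrt{\Pg}$, because $\Pg\le n$. Hence
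\begin{equation}\label{eq:typical}
X_1^\circ=\nu_0+O_P(\mu/\sqrt{\Pg}),\qquad X_{\x^1}=\nu_0+O_P(\mu/\sqrt{\Pg}).
\end{equation}
We will find a root whose count is well above $\nu_0$, and use $2\mu\Delta_n\ge X_{\x^j}-X_{\x^1}$.

\subsection{A Change of Measure}

Write $\mathrm{KL}$ for relative entropy. For laws $P,P'$ and an event $A$, recall that
\begin{equation}\label{eq:entropy}
P'(A)\log\frac1{P(A)}\le\mathrm{KL}(P'\,\|\,P)+\log2.
\end{equation}

\begin{lemma}\label{lm:tilt}
Let $f$ be an edge of $H$, and let $F$ minimize $\mu_F$ among the subgraphs containing $f$. There are random graphs $G^\eta$, for $0\le\eta\le1/p-1$, with $G^0=G$ and the following properties.
\begin{itemize}
\item[(a)] If $(\eta'-\eta)\mu_F\to\infty$, then whp both $X_{\x^1}$ and $X_1^\circ$ increase by at least $c_0(\eta'-\eta)\mu$ from $G^\eta$ to $G^{\eta'}$.
\item[(b)] The relative entropy of $G^\eta$ with respect to $G$ is at most $\eta^2\mu_F/\kappa$. If $f$ contains a root, then $G_0$ is unchanged, and whp the relative entropy of the conditional laws given $G_0$ is at most $2\eta^2\mu_F/\kappa$.
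\end{itemize}
\end{lemma}

\begin{proof}
Consider the partite maps $\phi$ on $V(F)$ which send $R$ to $\x^1$, and all edges of $F$ other than $f$ to edges of $G$. Let $Z$ be the set of their pairs $\phi(f)$. This set does not depend on the labels of type $f$. Define $G^\eta:=G\cup\{e\in Z:\zeta_e\le(1+\eta)p\}$.

For (a), count the partite maps on $V(H)$ which send $R$ to $\x^1$, the edge $f$ to a pair with label in $((1+\eta)p,(1+\eta')p]$, and all other edges into $G$. Each is an extension in $G^{\eta'}$ but not in $G^\eta$. Their expected number is at least $2c_0(\eta'-\eta)\mu$. Summing over overlaps, the ratio of the variance to the squared mean is $O(1/\Phi+1/((\eta'-\eta)\mu_F))=o(1)$. Chebyshev's inequality gives (a).

For (b), condition on the edges of $G$ whose type is not $f$. Each pair in $Z$ contributes the relative entropy of $\mathrm{Ber}((1+\eta)p)$ with respect to $\mathrm{Ber}(p)$, which is at most $\eta^2p/(1-p)\le\eta^2p/\kappa$. Let $X^F$ be the number of extensions of $\x^1$ to $F$. Then $p\,\Ex|Z|\le\Ex[X^F]\le\mu_F$. If $f$ contains a root, then also $p\,\Ex[|Z|\mid G_0]\le\Ex[X^F\mid G_0]$. This is at most $2\mu_F$ whp, since $\operatorname{Var}[X^F]\lesssim\mu_F^2/\Phi$.
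\end{proof}

\begin{lemma}\label{lm:gaussian}
There is a constant $c_1>0$ such that whp $\Delta_n\ge\min\{c_1\sqrt{L/\Pg},1\}$.
\end{lemma}

\begin{proof}
We may assume that $H$ is grounded. In Lemma \ref{lm:tilt}, take $F$ grounded with $\mu_F=\Pg$, and let $f$ be an edge of $F$ at a root. Put
$$\eta:=\min\Big\{\sqrt{\frac{\beta\kappa L}{8\Pg}},\ \frac4{c_0}\Big\}.$$
Then $\eta\sqrt{\Pg}\to\infty$. Also $(1+\eta)p\le1$ for large $n$: either $\eta\le\kappa$, or $\Pg=O(L)$ and $p\to0$.

Let $A$ be the event $X_1^\circ\ge\nu_0+\frac34c_0\eta\mu$. By \eqref{eq:typical} and Lemma \ref{lm:tilt}(a), $G^\eta$ satisfies $A$ whp. So, whp over $G_0$, it does so with conditional probability at least $\frac12$. By \eqref{eq:entropy} and Lemma \ref{lm:tilt}(b), whp
$$\Pr(A\mid G_0)\ge\tfrac14\exp(-4\eta^2\Pg/\kappa)\ge\tfrac14n^{-\beta/2}.$$
By conditional independence, whp some $j\le N$ has $X_j^\circ\ge\nu_0+\frac34c_0\eta\mu$. Together with \eqref{eq:typical}, this gives $\Delta_n\ge c_0\eta/4$ whp.
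\end{proof}

\subsection{Carrying Out a Plan}

\begin{lemma}\label{lm:plant}
There are constants $c_2,C_4>0$ such that, under \eqref{eq:range}, whp $\Delta_n\ge c_2\Gamma-C_4\sqrt{L/\Pg}$.
\end{lemma}

\begin{proof}
Let $(I,z)$ be a plan of value $\Gamma$. Put $\delta:=\min\{c_0,\beta/(2s)\}$ and $b_i:=\max\{1,\lfloor\delta z_i\rfloor\}$, so that $\delta z_i/2\le b_i\le z_i$. For each block choose $f_i\in E_i$, and set $q_i:=p\max\{1,z_i/\lambda_i\}$. Then $q_i\le pL=o(1)$, and $q_i=p$ for $i\notin I$. Let $G^+$ be $G$ together with the pairs of type $f_i$ whose label is at most $q_i$, for all $i$. Until the last paragraph, parents and children are partite and are taken in $G^+$.

Fix a root $\x^j$, a block $i$, and a potential parent. Its number of children has mean $\nu$, where $2c_0\max\{\lambda_i,z_i\}\le\nu\le L^{O(1)}$. Consider pairs of children which agree exactly on a non-empty proper subset $B'$ of $B_i$. By (P2) and \eqref{eq:gap}, their expected number is at most $L^{O(1)}/\mu_{D_i^-\cup B'}=o(1)$. Hence Lemma \ref{lm:general}(b) applies with $\sigma^2=O(\nu)$ and $Q=\emptyset$. It shows that there are at least $\nu/2\ge b_i$ children, except with probability $e^{-\Omega(\omega)}$.

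This event depends only on pairs with types in $E_i$, so it is independent of the presence of the parent. The expected number of parents at $\x^j$ is at most $L^{O(1)}$. Call $\x^j$ {\it good} if, for every $i$, each of its parents has at least $b_i$ children. A root fails to be good with probability at most $L^{O(1)}e^{-\Omega(\omega)}=o(1)$. So whp at least $N/2$ roots are good.

At each good root, mark exactly $b_i$ children of each parent, by a rule depending only on $G^+$. Call an extension to $H$ {\it marked} if its restriction to each $R\cup D_i$ is marked. By (P1), the root has exactly $\prod_ib_i\gtrsim\Gamma\mu$ marked extensions. They have $\prod_{l\preceq i}b_l$ different restrictions to $R\cup D_i$.

Given $G^+$, its edges of type $f_i$ lie in $G$ independently with probability $p/q_i$, and all its other edges lie in $G$. If $q_i>p$, then $i\in I$ and $z_i>\lambda_i\to\infty$, so $b_i\le\delta z_i$. Then \eqref{eq:plan} gives $\log(q_i/p)\prod_{l\preceq i}b_l\le\delta L$. Hence all the marked extensions of a good root lie in $G$ with conditional probability at least $e^{-s\delta L}\ge n^{-\beta/2}$.

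We claim that whp these events, for different roots, depend on disjoint sets of pairs. Suppose that two children for a block $i\in I$, at different roots, share a pair of type $f_i$. They then agree exactly on a set $A\subseteq D_i$ which meets $B_i$, and their common edges are those of $H[A]$. The subgraph formed by $H[A]$ and the isolated roots is not primal. If $A\ne D_i$, this follows from (P2). If $A=D_i$, it holds because block $i$ is grounded. By \eqref{eq:gap}, the expected number of such pairs of children is at most $N^2L^{O(1)}n^{-2\gamma}=o(1)$. This proves the claim, and so whp there is a good root $\x^j$ all of whose marked extensions lie in $G$.

Finally, take $i\in I$ and an edge of $H[R\cup D_i]$ at a root. Its images under the marked extensions of $\x^j$ form a set $Q$ of at most $\prod_{l\preceq i}b_l\le L$ root pairs. Every marked extension uses a pair of $Q$. Lemma \ref{lm:robust} supplies the extensions which use none, so
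$$X_{\x^j}\ge\prod_ib_i+\overline X_{\x^j}-C_2\mu\sqrt{L/\Pg}\ge\prod_ib_i+\nu_0-C_2\mu\sqrt{L/\Pg}.$$
Comparing this with \eqref{eq:typical} proves the lemma.
\end{proof}

\subsection{Completing the Proof}

Put $g:=\sqrt{L/\Pg}$. We first show that, for a constant $c>0$,
\begin{equation}\label{eq:lower}
\Delta_n\ge\min\{c\e_n^*,1\}\quad\text{whp}.
\end{equation}
If $c_1g\ge1$, this is Lemma \ref{lm:gaussian}. If $\omega\ge L$ or no block is grounded, then $\Gamma\le g$ by Remark \ref{rem:large} and Definition \ref{def:gain}, and the same lemma suffices. In the remaining case $\omega<L$ and $\omega^w\ge\Pg\ge c_1^2L$. As in Section \ref{sec:reduction}, replacing $H$ by $H[R\cup W^*]$ changes $\Delta_n$ by at most $n^{-\gamma/2}=o(g)$ whp, and then \eqref{eq:range} holds. So whp both $\Delta_n\ge c_1g$ and $\Delta_n\ge c_2\Gamma-(C_4+1)g$. Together these give \eqref{eq:lower}, which proves (b) when $\e\le c\e_n^*$.

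Next, apply Lemma \ref{lm:tilt} with $\mu_F=\Phi$, and let $A$ be the event $|X_{\x^1}-\mu|<\e\mu$. Suppose $\e^2\Phi\to0$. Choose $\eta$ with $\max\{\e,1/\Phi\}\ll\eta\ll\Phi^{-1/2}$, and fix an integer $k$. By Pinsker's inequality, each of $G^0,G^\eta,\ldots,G^{(k-1)\eta}$ satisfies $A$ with probability $\Pr(A)+o(1)$. By Lemma \ref{lm:tilt}(a), whp at most one of them does. Hence $\limsup\Pr(A)\le1/k$ for every $k$, which completes the proof of (b).

For (c), suppose $\Pr(\Delta_n<\e)\to1$, with no assumption on $\Phi$. Take $F$ with $e_F\ge1$ and $\mu_F=\Phi$. The FKG inequality gives
$$\Pr(\Delta_n\ge1)\ge\Pr(X_{\x^1}=0)\ge(1-p^{e_F})^{n^{v_F}}\ge e^{-\Phi/\kappa}.$$
Therefore $\Phi\to\infty$. Suppose that $\e\sqrt\Phi$ is at most a constant $a$ along a subsequence, and put $\eta:=3a/(c_0\sqrt\Phi)$. Since $G$ satisfies $A$ whp, Lemma \ref{lm:tilt}(a) shows that $G^\eta$ violates $A$ whp. The relative entropy is bounded, so \eqref{eq:entropy} shows that $\Pr(A^c)$ is bounded away from zero. This contradiction proves $\e^2\Phi\to\infty$. The inequality $\e>c\e_n^*$ follows by applying (b) along subsequences. \qed

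\section{Proofs of Results from Section \ref{sec:thresholds}}\label{sec:thresholds_pf}

\subsection{Proof of Corollary \ref{cor:threshold}}

If no block is grounded and $\omega\ge1$, then $\Gamma=0$ and $\Pg\ge n^{2\gamma}$. So $\e_n^*\to0$, and (a) follows from Theorem \ref{thm:main}. Assume from now on that some block is grounded. We claim that
\begin{equation}\label{eq:scaling}
t^{-w}\,\Gamma(\omega,L)\le\Gamma(t\omega,L)\le t^{-1/2}\,\Gamma(\omega,L)\qquad\text{for }t,\omega\ge1.
\end{equation}
The first inequality holds because a plan for $\omega$ is also a plan for $t\omega$. For the second, take a plan $(I,z)$ for $t\omega$. Replace $z_i$ by $\max\{1,t^{-|B_i|}z_i\}$ for $i\notin I$, and by $\max\{1,t^{1/2-|B_i|}z_i\}$ for $i\in I$. No $z_j$ increases. Since $\ell(\sqrt t\,u)\le\sqrt t\,\ell(u)$, the products $z_i\ell(z_i/\lambda_i)$, $i\in I$, do not increase either. The result is a plan for $\omega$ whose value is larger by a factor of at least $\sqrt t$.

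By \eqref{eq:scaling}, $\Gamma$ is continuous in $\omega$ and decreases strictly to zero. Let $i$ be a grounded block with $b:=|D_i|$ minimal. For $\omega=L^{1/b}$, the choice $I=\{i\}$ and $z_j=\lambda_j$ is a plan of value 1. So $\omega_n^*$ is well defined, and $(\omega_n^*)^b\ge L$. Also $\Pg\ge\min\{\omega^b,n^{2\gamma}\}$, by \eqref{eq:gap}. Writing $\omega=t\omega_n^*$, we obtain
$$t^{-w}\le\e_n^*\le2t^{-1/2}+o(1)\ \text{ for }t\ge1,\qquad\e_n^*\ge t^{-1/2}\ \text{ for }t\le1.$$
Parts (a) and (b) now follow from Theorem \ref{thm:main}.

For (c), let $\theta$ be the minimum of $\max_{i\in I}\sum_{j\preceq i}\alpha_j$. The minimum is over non-empty sets $I$ of grounded blocks and numbers $\alpha_i\ge0$, such that $\sum_i\alpha_i\ge|W^*|$ and $\alpha_i\le|B_i|$ for $i\notin I$. For each $I$ this is a linear program with integer coefficients and a positive value, so $\theta$ is rational and positive. Substitute $z_i=\omega^{\alpha_i}$ in \eqref{eq:plan}, and note that $1\le\ell(z_i/\lambda_i)\le\log L$ when $z_i\le L$. This shows that $\Gamma\ge1$ implies $\omega^\theta\le L$, and that $\omega^\theta\le L/\log L$ implies $\Gamma\ge1$. \qed

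\subsection{The Examples}

In both examples $m=2$. There is a grounded block, which we index by $0$, lying below all the other blocks, and the other blocks are pairwise incomparable. The block sizes are $3;1,\ldots,1$ in Example \ref{ex:one} and $4;1,1,3$ in Example \ref{ex:two}.

Suppose $\omega\le L\le\lambda_0$, so that $\Phi=\Pg=\lambda_0$ for large $n$. If $I$ contains at most one block other than $0$, the value of the plan is at most $L/\lambda_0$. If it contains at least two, replace $z_0$ by 1 and multiply each $z_j$, $j\in I\setminus\{0\}$, by $\sqrt{z_0}$. This preserves \eqref{eq:plan} and does not decrease the value. Once $z_0=1$, the constraints separate. The largest possible ratio $z_j/\lambda_j$ is then of order $\max\{1,y_j/\ell(y_j)\}$, where $y_j:=L/\lambda_j$. Therefore
\begin{equation}\label{eq:twolevel}
\frac L{\lambda_0}+\Gamma\asymp\frac L{\lambda_0}+\frac1{\lambda_0}\prod_{j\ne0}\max\Big\{1,\frac{y_j}{\ell(y_j)}\Big\}.
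\end{equation}

In Example \ref{ex:one}, the last term of \eqref{eq:twolevel} is $\omega^{-k-3}(L/\ell(L/\omega))^k$. It exceeds $\sqrt{L/\omega^3}$ only if $\omega\le L^{(2k-1)/(2k+3)}$, and in that range $\ell(L/\omega)\asymp\log L$. This gives the formula for $\e_n^*$. At $\omega=(L/\log L)^{k/(k+3)}$ we have $L/\lambda_0\to0$ and $\Gamma\asymp1$, so \eqref{eq:scaling} gives the order of $\omega_n^*$.

In Example \ref{ex:two}, choose $\omega$ so that $y:=L/\omega^3=(\log L)^{2/3}(\log\log L)^{1/3}$. Then $L/\lambda_0\to0$, and \eqref{eq:twolevel} gives
$$\Gamma\asymp\frac1{\omega^4}\Big(\frac L{\omega\log L}\Big)^2\frac y{\log y}=\frac{y^3}{(\log L)^2\log y}\asymp1.$$
By \eqref{eq:scaling}, $\omega_n^*\asymp(L/y)^{1/3}$, as claimed.

\end{document}
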